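\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Two-term Weyl asymptotics]{Two-term Weyl asymptotics of the real transmission eigenvalues for a constant index of refraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second term in the Weyl formula for the real interior transmission eigenvalues when the index of refraction is constant. The formula holds for every index in a ball and in any convex analytic domain. In an arbitrary smooth star-shaped domain it holds in the mean for all but countably many indices. Any given index is an exception for some such domain.
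\end{abstract}
\maketitle

\section{Introduction}

In this paper we compute the second term in the Weyl asymptotics of the real Interior Transmission Eigenvalues (ITEs) of a homogeneous medium. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. Let $m=\gamma^2$, where $0<\gamma\ne1$ is a constant. A number $\lambda\ne0$ is an ITE if the system
\begin{equation}\label{ITP}
\begin{cases}
(\Delta+\lambda^2m)u=0,\quad (\Delta+\lambda^2)v=0&\text{in }\Omega,\\
u=v,\quad \partial_\nu u=\partial_\nu v&\text{on }\Gamma
\end{cases}
\end{equation}
has a non-trivial solution with $u,v\in H^2(\Omega)$.

The problem comes from inverse scattering, see the survey \cite{CV}, and it is not self-adjoint. For the set of all complex ITEs, Petkov and Vodev \cite{PV} proved a Weyl formula whose leading coefficient contains the factor $1+m^{n/2}$. Together with the eigenvalue-free region of \cite{V}, their result gives the remainder $O(r^{n-1+\epsilon})$.

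Less is known about the real ITEs, which are the ones seen in scattering. Their existence was proved in \cite{PaS,CGH}. Lower bounds of order $r^n$ are due to Serov and Sylvester \cite{SS} and to Lakshtanov and Vainberg \cite{LV1}. In \cite{LV2}, the latter authors attach a sign to each real ITE and obtain a one-term formula for the signed count, with remainder $O(r^{n-1/n})$.

The geometric multiplicity of an ITE is the dimension of the space of solutions of \eqref{ITP}. Let $N(r)$ be the number of the ITEs in $(0,r]$, counted with this multiplicity and without signs. For the unit ball, Pham and Stefanov \cite{PS} proved that
\begin{equation}\label{PS}
N(r)=(2\pi)^{-n}\omega_n^2\,|1-m^{n/2}|\,r^n+O(r^{n-1}),
\end{equation}
where $\omega_n$ is its volume. We identify the term of order $r^{n-1}$, and we do not assume any symmetry. Set
\[
W(r)=\frac{\omega_n|\Omega|}{(2\pi)^n}\,|1-m^{n/2}|\,r^n-\frac{\omega_{n-1}|\Gamma|}{(2\pi)^{n-1}}\,\kappa_n(m)\,r^{n-1},
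\]
where
\[
\kappa_n(m)=\frac14\big|1-m^{\frac{n-1}2}\big|+\frac1\pi\int_0^{\pi/2}\big(\sin^2\alpha+m\cos^2\alpha\big)^{\frac{n-1}2}\,\d\alpha .
\]

\begin{theorem}\label{thm1}
Let $\Omega$ be convex with a real analytic boundary. Then for every constant $0<m\ne1$,
\begin{equation}\label{main}
N(r)=W(r)+o(r^{n-1}).
\end{equation}
\end{theorem}

Since $\kappa_n>0$, the remainder in \eqref{PS} has exactly the order stated there. For the unit ball in $\R^3$, for example, we get
\[
N(r)=\frac{2}{9\pi}|1-m^{3/2}|\,r^3-\frac12\max(1,m)\,r^2+o(r^2).
\]
The limiting value $\kappa_n(0)$ is the coefficient known for the buckling problem in a ball, see \cite{BLPS}.

One would like \eqref{main} to hold without convexity or analyticity. The next two theorems describe what happens. We call $\Omega$ \emph{star-shaped} if $x\cdot\nu>0$ on $\Gamma$ for some choice of the origin.

\begin{theorem}\label{thm2}
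Let $\Omega$ be smooth and star-shaped.

(a) For every $0<m\ne1$ there is a number $\delta=\delta(\Omega,m)$ such that
\begin{equation}\label{mean}
\frac1r\int_0^r\big(N(t)-W(t)-\delta t^{n-1}\big)\,\d t=o(r^{n-1}).
\end{equation}

(b) We have $\delta(\Omega,m)=0$ for all but countably many $m$.

(c) If the periodic orbits of the branching billiard of Section~\ref{sec_bill} have measure zero, then \eqref{main} holds. For each $m$, this is the case for a $C^\infty$ residual set of star-shaped domains.
\end{theorem}

\begin{theorem}\label{thm3}
For every $n\ge2$ and every $0<m\ne1$, there are a smooth star-shaped domain and a number $\delta\ne0$ such that
\begin{equation}\label{anom}
N(r)=W(r)+\delta r^{n-1}+o(r^{n-1}).
\end{equation}
\end{theorem}

Thus \eqref{main} is false for general star-shaped domains, and the exceptional set in Theorem~\ref{thm2}(b) cannot be removed. In the domain of Theorem~\ref{thm3}, the second coefficient is a discontinuous function of $m$.

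We do not know whether the average in \eqref{mean} can always be dropped. By Theorem~\ref{thm_gen}, this would follow if the periodic orbits with \emph{non-zero action} always had measure zero. That statement contains Ivrii's conjecture for star-shaped domains. A proof of Ivrii's conjecture in the plane was posted recently \cite{plane}. Our example shows that its literal analogue for the branching billiard fails in every dimension.

In Section~\ref{sec_DN} we express $N(r)$ through Dirichlet-to-Neumann (DN) maps. We combine the fourth order formulation of \cite{PaS,CGH} with the shrinking argument of Smale \cite{Sm}. Counting through the index of a DN map is an idea of Friedlander \cite{Fr}, applied to ITEs in \cite{LV1,LV2}. Section~\ref{sec_bill} deals with the billiard. For the role of branching billiards and of periodic orbits in two-term asymptotics we refer to Safarov and Vassiliev \cite{SV}. Propositions~\ref{pr_an} and~\ref{pr_gen} extend results on ordinary billiards due to Vassiliev (see \cite{SV}) and to Petkov and Stojanov \cite{PSt}. In Section~\ref{sec_count} we compute the index, using a two-component version of the transfer operator of Bogomolny \cite{Bo}. The example is in Section~\ref{sec_ex}.

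\section{Real ITEs and the DN maps}\label{sec_DN}

Exchanging $u$ and $v$ replaces $(m,r)$ by $(1/m,\gamma r)$ and changes neither $N$ nor $W$. From now on, we therefore assume $m>1$. The domain is always star-shaped. For a Hermitian form, $n_+$ and $n_-$ denote the numbers of its positive and negative squares, and $n_0$ is the dimension of its kernel. Let $N_1(r)$ be the number of the Dirichlet eigenvalues of $-\Delta$ not exceeding $r^2$, and let $N_\gamma(r)=N_1(\gamma r)$.

\subsection{Analysis of the eigenspaces}
On $\mathcal H=H^2(\Omega)\cap H_0^1(\Omega)$ with the norm $\|\Delta w\|$, consider the form
\[
\begin{split}
Q_\lambda(w)&=\big((\Delta+\lambda^2)w,(\Delta+m\lambda^2)w\big)\\
&=\|\Delta w\|^2-(1+m)\lambda^2\|\nabla w\|^2+m\lambda^4\|w\|^2.
\end{split}
\]
It is represented by the identity plus a compact operator, depends continuously on $\lambda>0$, and is positive for small $\lambda$. Let $Q^0_\lambda$ be its restriction to $H_0^2(\Omega)$.

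The kernel of $Q^0_\lambda$ consists of the solutions of $(\Delta+\lambda^2)(\Delta+m\lambda^2)w=0$ in $H_0^2$. They are smooth in $\bar\Omega$ and analytic in $\Omega$. The map $(u,v)\mapsto w=u-v$ is an isomorphism from the solutions of \eqref{ITP} onto this kernel, with inverse
\[
u=\frac{(\Delta+\lambda^2)w}{(1-m)\lambda^2},\qquad v=\frac{(\Delta+m\lambda^2)w}{(1-m)\lambda^2}.
\]

\begin{prop}\label{pr_morse}
$N(r)=n_-(Q^0_r)+n_0(Q^0_r)$.
\end{prop}

\begin{proof}
Put $a(\lambda)=n_-(Q^0_\lambda)$ and $b(\lambda)=a(\lambda)+n_0(Q^0_\lambda)$. Let $\lambda<\lambda'$ and $t=\lambda/\lambda'$. Since $t\Omega\subset\Omega$, the map $w\mapsto w(\cdot/t)$, followed by extension by zero, acts in $H_0^2(\Omega)$. Moreover, $Q_{\lambda'}(w(\cdot/t))=t^{n-4}Q_\lambda(w)$.

We get a subspace of dimension $b(\lambda)$ on which $Q^0_{\lambda'}\le0$. Its elements vanish on an open set, so by analyticity it meets the kernel of $Q^0_{\lambda'}$ trivially. Adding that kernel keeps the form non-positive. Therefore $b(\lambda)\le a(\lambda')$.

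By continuity, $a(\lambda)\le a(\lambda')\le b(\lambda')\le b(\lambda)$ for all $\lambda'$ close to $\lambda$, on either side. Hence $b$ equals $a(\lambda)$ just to the left of $\lambda$, and $b(\lambda)$ just to the right. Its jump is the multiplicity of $\lambda$.
\end{proof}

\subsection{Reduction to the boundary}
Assume that $r^2$ and $mr^2$ are not Dirichlet eigenvalues. For $f\in C^\infty(\Gamma)$, let $u_f$ and $v_f$ solve the two equations in \eqref{ITP} with $\lambda=r$ and boundary value $f$. The DN maps are
\[
\Lambda_+f=\partial_\nu u_f,\qquad \Lambda_-f=\partial_\nu v_f .
\]

Expanding in Dirichlet eigenfunctions, we see that $Q_r$ is non-degenerate on $\mathcal H$ and has $N_\gamma(r)-N_1(r)$ negative squares. Let $V=H_0^2$, and let $V^\perp$ be its $Q_r$-orthogonal complement. Then
\[
n_-(Q_r)=n_-(Q_r^0)+n_0(Q_r^0)+n_-(Q_r|_{V^\perp}).
\]
Indeed, write $V=V_0\oplus V_1$ and $V^\perp=V_0\oplus V_2$, where $V_0=V\cap V^\perp$. The form is non-degenerate on $V_1\oplus V_2$. In $(V_1\oplus V_2)^\perp$, the space $V_0$ is its own complement, so there are exactly $\dim V_0$ negative squares there.

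Let $w_f=u_f-v_f$. Green's formula gives
\[
Q_r(w_f,\phi)=(1-m)r^2(f,\partial_\nu\phi)_{L^2(\Gamma)},\qquad\phi\in\mathcal H.
\]
Thus the complement of $\{w_f\}$ is $V$, and so $\{w_f\}$ is dense in $V^\perp$. Taking $\phi=w_f$ and using $m>1$, we obtain the following.

\begin{prop}\label{pr_DN}
If $r^2$ and $mr^2$ are not Dirichlet eigenvalues, then
\[
N(r)=N_\gamma(r)-N_1(r)-n_+(\Lambda_+-\Lambda_-).
\]
\end{prop}

\section{The branching billiard}\label{sec_bill}

\subsection{Orbits and their action}
We write $\rho=(x,\xi)\in T^*\Gamma$ and identify $\xi$ with a tangent vector. The measure $\d\rho$ is the symplectic one. Put
\[
c_+=\gamma,\qquad c_-=-1,\qquad p_\pm(\rho)=\big|c_\pm^2-|\xi|^2\big|^{1/2}.
\]
Let $J_\pm=\pm p_\pm$ for $|\xi|<|c_\pm|$, and $J_\pm=0$ otherwise.

If $|\xi|<|c_\pm|$, the equation $c_\pm\theta=\xi-J_\pm(\rho)\nu(x)$ defines an inward unit vector $\theta$. Suppose that the ray from $x$ in the direction $\theta$ first meets $\Gamma$ at $x'$, transversally. We call $[x,x']$ a \emph{chord} of sign $\pm$, and $c_\pm|x'-x|$ its \emph{action}. We define $\beta_\pm(\rho)=\rho'=(x',\xi')$ by
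\[
c_\pm\theta=\xi'+J_\pm(\rho')\nu(x').
\]
If $|\xi|>|c_\pm|$, we set $\beta_\pm(\rho)=\rho$ and speak of an \emph{idle step}, with action zero. Like the usual billiard map, $\beta_\pm$ is a symplectomorphism between open sets of full measure.

A word $w=(w_1,\dots,w_k)$ in the letters $\pm$ defines the orbit $\rho_0=\rho$, $\rho_j=(x_j,\xi_j)=\beta_{w_j}(\rho_{j-1})$. We write $\beta_w(\rho)=\rho_k$. The total action $L_w(\rho)$ satisfies
\begin{equation}\label{dL}
\d L_w=\xi_k\cdot\d x_k-\xi_0\cdot\d x_0 .
\end{equation}
Let $F_w$ be the set of the fixed points of $\beta_w$. Summation by parts shows that on $F_w$,
\begin{equation}\label{vir}
L_w=\sum_{j=1}^kq_j\,x_j\cdot\nu(x_j),\qquad q_j:=J_{w_j}(\rho_j)+J_{w_{j+1}}(\rho_j),\quad w_{k+1}:=w_1.
\end{equation}

An orbit is \emph{periodic} if $\rho\in F_w$ and it contains at least one chord. The measure of a set of orbits is that of their starting points. Idle steps can be deleted from an orbit, so in the rest of this section all steps are chords.

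\subsection{Convex analytic domains}

\begin{prop}\label{pr_an}
If $\Omega$ is convex and $\Gamma$ is analytic, then for every $m$ the periodic orbits have measure zero.
\end{prop}

\begin{proof}
The boundary contains no segments. Hence $\beta_\pm$ is an analytic diffeomorphism of $\{|\xi|<|c_\pm|\}$, and it extends continuously by the identity to $|\xi|=|c_\pm|$.

Suppose that $F_w$ has positive measure in a component $\mathcal O$ of the set where all steps of $w$ are chords. Then $\beta_w=\Id$ in $\mathcal O$, and $L_w$ is constant there by \eqref{dL}. If all letters are the same, $\mathcal O$ is the whole ball bundle, and $L_w\ne0$ tends to zero at its boundary. This is impossible, so both letters occur.

Extending $\beta_-$ by the identity, we regard all maps $\rho\mapsto\rho_j$ as homeomorphisms of $\{|\xi|<\gamma\}$. The set $\mathcal O$ is relatively compact there. Put $g=1-|\xi|^2$. For $\rho\in\partial\mathcal O$, the set $I(\rho)$ of those $j$ for which $w_j=-$ and $g(\rho_{j-1})=0$ is not empty. Choose $\rho^0\in\partial\mathcal O$ with $I=I(\rho^0)$ minimal. Then $I(\rho)=I$ on $\partial\mathcal O$ near $\rho^0$.

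Let $j\in I$. Near $\rho^0_{j-1}$, the image of $\mathcal O$ lies in $\{g>0\}$ and its boundary lies in $\{g=0\}$. Therefore it coincides with $\{g>0\}$ there. By analyticity, the unit covectors with positive normal curvature $\varkappa$ form an open dense subset of $\{g=0\}$. After moving $\rho^0$ along $\partial\mathcal O$, we may assume that $\varkappa>0$ at $\rho^0_{j-1}$ for all $j\in I$.

Near each of these points take coordinates $(g,y)$, and pass to $(t,y)$ with $t=\sqrt g\ge0$. Let $X$ generate the backward geodesic flow of $\Gamma$ on $\{g=0\}$. By the implicit function theorem, the length of the chord of sign $-$ is smooth in $(t,y)$ and equals $2t/\varkappa+O(t^2)$. Hence $\beta_-$ is smooth in these coordinates, and
\[
\beta_-(t,y)=\big(t,\ y+2t\varkappa^{-1}X\big)+O(t^2).
\]
At $t=0$ its differential fixes $X$ and sends $\partial_t$ to $\partial_t+2\varkappa^{-1}X$.

The steps between two cyclically consecutive indices in $I$ compose to a symplectomorphism which is smooth across $g=0$ and preserves the side $g>0$. It pulls $g$ back to a positive multiple of $g$. So it is smooth in $(t,y)$, and at $t=0$ it sends $\partial_t$ and $X$ to positive multiples of $\partial_t$ and $X$, respectively.

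After a full turn, $\partial_t$ is therefore sent to $a\partial_t+bX$ with $b>0$. This contradicts $\beta_w=\Id$.
\end{proof}

\subsection{Generic domains}
A star-shaped domain has the form $\Omega_f=\{|x|<e^{f(x/|x|)}\}$ with $f\in C^\infty(S^{n-1})$. We identify its boundary with $S^{n-1}$ by radial projection. For the example in Section~\ref{sec_ex}, we need to keep a part of the boundary fixed.

\begin{prop}\label{pr_gen}
Fix $m$, a function $f_0$, and a closed, possibly empty, set $K\subset S^{n-1}$. Let $\mathcal F=\{f\in C^\infty(S^{n-1});\ f=f_0\text{ on }K\}$. For $f$ in a residual subset of $\mathcal F$, the periodic orbits in $\Omega_f$ with a vertex outside $K$ have measure zero.
\end{prop}

\begin{proof}
It is enough to consider one word $w$, of length $k$, and orbits with $x_0\notin K$. The set $\Sigma$ of the corresponding pairs $(f,\rho)$ is locally closed. It is thus a countable union of closed sets with bounded $\xi$. For each of these sets, the measure of the slice over $f$ is upper semicontinuous in $f$. So the $f$ for which the slice of $\Sigma$ is null form a $G_\delta$ set, and we need to show that it is dense.

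Let $\psi$ be smooth and vanish exactly on $K$. Let $V$ be the space of the products of $\psi$ with polynomials of degree at most $2k$. By Fubini's theorem, it suffices to show that $\Sigma$ is null in $(f+V)\times T^*S^{n-1}$ for each $f\in\mathcal F$.

Assume the contrary. Take a subset $\Sigma'$ of positive measure on which the set $I=\{1\le j\le k;\ x_j=x_0\}$ is constant. A smooth function vanishing on a set vanishes to infinite order at its density points. Hence, at almost every point of $\Sigma'$, the relations $\rho_k=\rho_0$ and $x_j=x_0$, $j\in I$, hold to infinite order in $(f,\rho)$. So do the first variation formulas
\[
\d_\rho L_w=0,\qquad \partial_vL_w=\sum_{j=1}^kq_j\,\big(x_j\cdot\nu(x_j)\big)\,v(x_j),\quad v\in V.
\]
Consequently, the differential in $\rho$ of the last sum vanishes at such a point. Choose $v\in V$ which vanishes at all vertices, with $\d v\ne0$ at $x_0$ and $\d v=0$ at the vertices different from $x_0$. We get
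\begin{equation}\label{sumq}
\sum_{j\in I}q_j=0 .
\end{equation}
This holds almost everywhere on $\Sigma'$, hence to infinite order almost everywhere.

Fix such a point. For $j\in I$, the map $\rho_0\mapsto\rho_j$ is symplectic and preserves $x$ to infinite order. Therefore $\xi_j=\xi_0+a_j(x_0)$ as Taylor series. With $f$ and $x_0$ frozen, \eqref{sumq} becomes an identity of analytic functions of $\xi_0$. It has terms $(m-|\xi_0+a_j|^2)^{1/2}$, all with the sign $+$, and terms $(1-|\xi_0+a_j|^2)^{1/2}$, all with the sign $-$.

The radicands are square-free, and none of the first kind is proportional to one of the second kind. Square roots of pairwise non-proportional square-free polynomials are linearly independent. Since $k\in I$, the sum is not empty, and we have a contradiction.
\end{proof}

\subsection{Orbits with zero action}

\begin{prop}\label{pr_zero}
In a fixed domain, the periodic orbits with zero action have measure zero for all but countably many $m$.
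\end{prop}

\begin{proof}
Fix $w$, and a pair $(\rho^0,\gamma^0)$ giving such an orbit. Its chords of sign $+$ have total length $\ell_+>0$. When $\gamma$ varies, the right-hand side of \eqref{dL} acquires the term $\ell_+\d\gamma$. In local coordinates on $\Gamma$, put
\[
G(\rho,\gamma)=L_w-\xi_k\cdot(x_k-x_0).
\]
Then $\partial_\gamma G(\rho^0,\gamma^0)=\ell_+$, and $G=0$ on the periodic orbits with zero action. Near $(\rho^0,\gamma^0)$, those orbits therefore lie on a graph $\gamma=g(\rho)$. Only countably many level sets of $g$ can have positive measure. Countably many such neighborhoods and words cover all cases.
\end{proof}

\section{Counting the real ITEs}\label{sec_count}

Set $h=1/r$ and $d=n-1$. We use the semiclassical calculus on $\Gamma$, see \cite{Z}. Let $\lambda_j^2$ be the Dirichlet eigenvalues. Call $r\ge1$ \emph{regular} if its distance to all $\lambda_j$ and all $\lambda_j/\gamma$ is at least $r^{-n-2}$. By Weyl's law, the other $r$ form a set of finite measure.

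Until the end of the proof of Theorem~\ref{thm_gen}, $r$ is regular. The two Dirichlet resolvents are then polynomially bounded in $r$. Any solution modulo $O(h^\infty)$ can thus be corrected by $O(h^\infty)$ to an exact solution with the same boundary value.

\subsection{Analysis of the DN maps}
We need two standard parametrices.

\emph{The elliptic region.} Let $\chi\in S^0$ be supported in $|\xi|>|c_\pm|$. Modulo a smoothing operator which is $O(h^\infty)$, the operator $h\Lambda_\pm\Op(\chi)$ is pseudodifferential of order one, with principal symbol $p_\pm\chi$; see \cite[Section~2]{PV} for the construction.

The coefficient of $h^j$ in the full symbol of $h\Lambda_\pm$ is the value at $c=c_\pm$ of a function which is smooth in $c^2<|\xi|^2$ and homogeneous of degree $1-j$ in $(\xi,c)$. Differentiation in $c^2$ lowers that degree by two. Therefore, in $|\xi|>\gamma$, the operator
\[
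D:=h(\Lambda_+-\Lambda_-)
\]
has order $-1$ and principal symbol $(1-m)/(p_++p_-)<0$.

\emph{The hyperbolic region.} Let $f$ be microlocalized near the starting point of a chord of sign $\pm$. Geometric optics along that chord gives a solution modulo $O(h^\infty)$ with boundary value $f+\Phi_\pm f$. Here $\Phi_\pm$ is a Fourier integral operator (FIO) associated with $\beta_\pm$. The normal momenta at the two ends are $-J_\pm$ and $J_\pm$, so
\begin{equation}\label{hyp}
\pm h\Lambda_\pm(f+\Phi_\pm f)=-\i\Op(p_\pm)(f-\Phi_\pm f)+O(h)\|f\|.
\end{equation}

Explicitly, the solution is an outgoing (for $+$) or incoming (for $-$) single layer potential, cut off to a thin neighborhood of the closed chord; compare \cite{HZ}. By transversality, the rays leave $\bar\Omega$ before the cutoff starts to vary. The asymptotics of the fundamental solution show that, to leading order, $V_\pm=\Op(p_\pm^{1/2})\Phi_\pm\Op(p_\pm^{-1/2})$ has the kernel
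\begin{equation}\label{ker}
(2\pi h)^{-d/2}e^{\mp\i\pi d/4}\,\big|\det\partial_x\partial_{x'}\,c_\pm|x'-x|\big|^{1/2}\,e^{\i c_\pm|x'-x|/h}.
\end{equation}

Let $E$ be the span of the eigenfunctions of $h\sqrt{-\Delta_\Gamma}$ with eigenvalues at most $2\gamma$, and let $Z=\{|\xi|<2\gamma\}$. Then $(2\pi h)^d\dim E\to|Z|$. A subscript $E$ denotes compression to $E$.

Let $E'$ consist of the smooth functions with spectrum in $[2\gamma+\eps,\infty)$. For $f\in E$, $g\in E'$ and small $h$, the elliptic parametrix gives
\[
(Dg,g)\le-C^{-1}\|g\|_{H_h^{-1/2}}^2,\qquad (Dg,f)=O(h^\infty)\|g\|_{H_h^{-1/2}}\|f\|.
\]
Hence $(D(f+g),f+g)\le((D_E+h)f,f)$. The codimension of $E\oplus E'$ is at most $C\eps h^{-d}$ for small $h$, and $\eps>0$ is arbitrary. Thus
\begin{equation}\label{sand}
n_+(D_E+t_1)\le n_+(D)\le n_+(D_E+t_2)+o(h^{-d})\quad\text{if }t_1\le0,\ t_2\ge h .
\end{equation}
It is therefore enough to study $n_+(D_E+t)$, where $t=t(r)=O(h)$ is any real measurable function for which $D_E+t$ is invertible.

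On $E$, define $P_\pm=\max(|c_\pm^2+h^2\Delta_\Gamma|,h)^{1/4}$ and
\[
A_+=P_+^{-1}(h\Lambda_++t)_EP_+^{-1},\qquad A_-=-P_-^{-1}(h\Lambda_-)_EP_-^{-1},
\]
\[
T_\pm=(A_\pm+\i)(A_\pm-\i)^{-1}.
\]
The matrices $A_\pm$ are real symmetric. Hence $T_\pm$ are unitary and equal to their transposes.

\begin{prop}\label{pr_T}
Let $\chi\in C_0^\infty(Z)$ be supported near a point of the domain of $\beta_\pm$. Modulo $O(h^{1/2})$ in norm, $T_\pm\Op(\chi)$ equals $\pm\i\Op(\chi)$ if the step is idle, and $-V_\pm\Op(\chi)$ if it is a chord.
\end{prop}

\begin{proof}
Let $g=\Op(\chi)g_0$ with $\|g_0\|=1$. All functions below belong to $E$ modulo $O(h^\infty)$. They are microlocalized away from $|\xi|=|c_\pm|$, where $P_\pm$ has the symbol $p_\pm^{1/2}$. The term with $t$ is $O(h^{1/2})$, and we compute modulo such errors.

For an idle step, $A_\pm g=\pm g$. For a chord, \eqref{hyp} gives $A_\pm(g+V_\pm g)=-\i(g-V_\pm g)$. This means that
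\[
(A_\pm-\i)(g+V_\pm g)=-2\i g,\qquad (A_\pm+\i)(g+V_\pm g)=2\i V_\pm g .
\]
Both claims follow because $\|T_\pm\|=1$.
\end{proof}

\subsection{From the index to eigenphases}
For a matrix $B$ with spectrum in $\{\Re\zeta\ge0\}\setminus\{0\}$, let $\tr\arg B$ be the sum of the principal arguments of its eigenvalues.

\begin{prop}\label{pr_arg}
Let $T$ be a matrix with $\|T\|\le1$ and $1-T$ invertible. Let $\Pi$ be the orthogonal projection onto a subspace $\mathcal L$, and let $S=1-2\Pi$. Assume that $B=\Pi(1+T)(1-T)^{-1}|_{\mathcal L}$ is invertible. Then $1-ST$ is invertible, and
\[
\tr\arg B=\tr\arg(1-ST)-\tr\arg(1-T).
\]
\end{prop}

\begin{proof}
For $0\le z\le1$, define $B(z)$ with $zT$ in place of $T$. Then
\[
\frac{\det(1-zST)}{\det(1-zT)}=\det\big(1+2z\Pi T(1-zT)^{-1}\big)=\det B(z).
\]
This gives the invertibility. For $z<1$, the matrices $1-zST$, $1-zT$ and $B(z)$ have positive real parts. So the claimed formula holds modulo $2\pi$ for each $z\in[0,1]$. Both sides are continuous in $z$ and vanish at $z=0$.
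\end{proof}

We apply this in $E\oplus E$, with
\[
T=\diag(T_+,T_-),\qquad\mathcal L=\{(P_+f,P_-f);\ f\in E\},\qquad U:=ST.
\]
Here $(1+T)(1-T)^{-1}=\i\diag(A_+,A_-)$, and the form of $\diag(A_+,A_-)$ on $\mathcal L$ is $((D_E+t)f,f)$. Therefore
\begin{equation}\label{index}
n_+(D_E+t)=\frac12\dim E+\frac1\pi\tr\arg(1-U)-\frac1\pi\tr\arg(1-T).
\end{equation}

The operator $S$ is a matrix function of $\Delta_\Gamma$. Away from $|\xi|=1,\gamma$, its symbol is
\[
S(\rho)=\begin{pmatrix}s&-\sqrt{1-s^2}\\-\sqrt{1-s^2}&-s\end{pmatrix},\qquad s=\frac{p_--p_+}{p_-+p_+}.
\]
The idle steps are described by the $2\times2$ matrices
\[
T_0(\rho)=\diag\big(\i\mathbf 1_{|\xi|>\gamma},\,-\i\mathbf 1_{|\xi|>1}\big),\qquad U_0(\rho)=S(\rho)T_0(\rho).
\]

Proposition~\ref{pr_arg} applies to them as well. The corresponding number $B_0(\rho)$ is a positive multiple of $1$ if $|\xi|<1$, of $p_+-\i p_-$ if $1<|\xi|<\gamma$, and of $-\i$ if $|\xi|>\gamma$. In particular, $1$ is not an eigenvalue of $U_0(\rho)$. In all three cases, $\pi/2+\arg B_0$ is the measure of the set of $\alpha\in(0,\pi/2)$ with $|\xi|^2<\sin^2\alpha+m\cos^2\alpha$. Hence
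\begin{equation}\label{local}
\begin{split}
I_0&:=\int_Z\Big(\frac12+\frac1\pi\tr\arg(1-U_0)-\frac1\pi\tr\arg(1-T_0)\Big)\d\rho\\
&=\frac{\omega_d|\Gamma|}\pi\int_0^{\pi/2}(\sin^2\alpha+m\cos^2\alpha)^{d/2}\,\d\alpha .
\end{split}
\end{equation}

\subsection{Analysis of the traces}
Write $\Tr=(2\pi h)^d\tr$.

\begin{prop}\label{pr_tr}
Let $w$ be a word of length $k$. Let $B_1,\dots,B_k$ be uniformly bounded operators on $E$ which are pseudodifferential in $Z\setminus\{|\xi|=1,\gamma\}$, with principal symbols $b_j$. Then
\[
\Tr(B_kT_{w_k}\cdots B_1T_{w_1})=\int_{F_w}\epsilon_w\,e^{\i rL_w}\prod_{j=1}^kb_j(\rho_j)\,\d\rho+o(1).
\]
The function $\epsilon_w(\rho)$ does not depend on $r$ or on the $B_j$. It is the product of a factor $\pm\i$ for each idle step of sign $\pm$, and of an eighth root of unity determined by the chords. The latter equals $1$ if there are no chords.
\end{prop}

\begin{proof}
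Call the product $G$. For almost every $\rho\in Z$, the orbit is defined and avoids $|\xi|=1,\gamma$. At every density point of $F_w$, we have $\d\beta_w=\Id$. So almost every point has a neighborhood in which Proposition~\ref{pr_T} applies at each step, and which either misses $F_w$, or on which $\beta_w$ is $C^1$ close to the identity.

Given $\eps>0$, choose finitely many cutoffs $\chi\ge0$ supported in such neighborhoods, with sum $\chi_0\le1$ and $\int_Z(1-\chi_0)\le\eps$. The Cauchy--Schwarz inequality for the Hilbert--Schmidt norm on $E$ gives
\[
\limsup\big|\Tr G(1-\Op(\chi_0))_E\big|\le C\eps^{1/2}.
\]
Each $G\Op(\chi)$ is an FIO associated with $\beta_w$, up to $O(h^{1/2})$ in norm. That error contributes $o(1)$ to $\Tr$. If the neighborhood misses $F_w$, the trace of the FIO is $O(h^\infty)$.

Otherwise, $\beta_w$ has a generating function $\varphi(x,\xi)$ there, and the normalized trace equals
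\[
\int e^{\i r(\varphi(x,\xi)-x\cdot\xi)}a(x,\xi)\,\d x\,\d\xi+o(1).
\]
By \eqref{ker} and stationary phase, $a=\epsilon_w|\det\varphi_{x\xi}|^{1/2}\chi\prod b_j(\rho_j)$, with $\epsilon_w$ as stated. The critical set of the phase is $F_w$. There the phase equals $L_w$, and $\det\varphi_{x\xi}=1$ almost everywhere.

On the complement of the critical set, the phase pushes $a\,\d x\,\d\xi$ forward to an absolutely continuous measure. That part is $o(1)$ by the Riemann--Lebesgue lemma. Now sum over $\chi$ and let $\eps\to0$.
\end{proof}

Put $a_w=\epsilon_w\prod_{j=1}^kS_{w_{j+1}w_j}(\rho_j)$. Let $F_w^0\subset F_w$ correspond to the periodic orbits with zero action, and let
\[
M_k=\sum_{|w|=k}\int_{F_w^0}a_w\,\d\rho .
\]
For a bounded function $g(r)$, define the mean
\[
\mathcal Mg=\lim_{R\to\infty}nR^{-n}\int_1^Rg(r)r^{n-1}\,\d r,
\]
where we integrate over regular $r$. Then $\mathcal M1=1$, and $\mathcal Me^{\i rL}=0$ for $L\ne0$.

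Expand $\tr U^k$ and $\tr T^k$ into words. The orbits consisting of idle steps give $\tr U_0^k$ and $\tr T_0^k$. Only words with equal letters occur in $T^k$, and their periodic orbits have non-zero action. By Proposition~\ref{pr_tr} and dominated convergence,
\begin{equation}\label{mom}
\mathcal M\Tr U^k=\int_Z\tr U_0^k\,\d\rho+M_k,\qquad \mathcal M\Tr T^k=\int_Z\tr T_0^k\,\d\rho,\qquad k\ge1.
\end{equation}
The negative powers are obtained by conjugation. Hence there are finite positive measures $\mu_U$, $\mu_T$ on the unit circle such that, for continuous $\phi$,
\[
\mathcal M\Tr\phi(U)=\int\phi\,\d\mu_U,\qquad\mathcal M\Tr\phi(T)=\int\phi\,\d\mu_T .
\]

The function $\arg(1-\zeta)$ in \eqref{index} jumps at $\zeta=1$, so we must exclude atoms there. By \eqref{mom}, $\mu_T$ is a multiple of the arc length plus atoms at $\pm\i$. For $\mu_U$ we use \eqref{vir}, which plays the role of Rellich's identity.

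\begin{prop}\label{pr_atom}
$\mu_U(\{1\})=0$.
\end{prop}

\begin{proof}
Let $Y=h\sqrt{-\Delta_\Gamma}$. Define
\[
J=\diag\big(P_+^2\mathbf 1_{Y<\gamma},\,-P_-^2\mathbf 1_{Y<1}\big),\qquad H=J+SJS .
\]
The symbol of $J$ is $\diag(J_+,J_-)$. On $Y<1$, a direct computation gives $H=2(P_+^2-P_-^2)\Pi\ge0$. On $1\le Y<\gamma$, the matrix $H$ is positive definite, because $J\ge0$ has rank one and $S_{+-}\ne0$. On $Y\ge\gamma$ we have $H=0$. Put
\[
R_1=H^{1/2}(x\cdot\nu)_EH^{1/2},\qquad R_2=\mathbf 1_{Y\ge\gamma}.
\]
Since $\Omega$ is star-shaped, $R_1\ge C^{-1}H$. Let $G_\eps$ be the spectral projection of $Y$ onto the $\eps$-neighborhood of $\{1,\gamma\}$. Then for small $h$,
\begin{equation}\label{Pi}
\Pi\le C_\eps(R_1+R_2)+G_\eps,\qquad \Tr G_\eps\le C\eps .
\end{equation}

The symbol of $R_1S$ is $(x\cdot\nu)(JS+SJ)$. Inserting $R_1$ after the $j$-th factor of $U^k$ thus multiplies $a_w$ by $q_j\,x_j\cdot\nu(x_j)$. By cyclicity of the trace, Proposition~\ref{pr_tr} and \eqref{vir},
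\[
k\Tr(R_1U^k)=\sum_{j=1}^k\Tr(U^{k-j}R_1U^j)=\sum_{|w|=k}\int_{F_w}a_wL_we^{\i rL_w}\,\d\rho+o(1).
\]
The right-hand side has mean zero for every $k\ge1$. So the measure $\phi\mapsto\mathcal M\Tr(R_1\phi(U))$ is a multiple of the arc length.

In $|\xi|>\gamma$ all steps are idle and $U_0$ is unitary. Therefore
\[
\mathcal M\Tr(R_2\phi(U))=\int_{Z\cap\{|\xi|>\gamma\}}\tr\phi(U_0)\,\d\rho,
\]
and this measure has no atom at $1$ either.

Take continuous $0\le\phi_j\le1$, equal to $1$ near $1$, with supports shrinking to that point. Let $\overline{\mathcal M}$ be the mean with $\limsup$ in place of $\lim$. By \eqref{Pi}, $\overline{\mathcal M}\Tr(\Pi\phi_j(U))\to0$ as $j\to\infty$. Since $T-1=(U-1)-2\Pi U$, the triangle inequality for the Hilbert--Schmidt norm gives
\[
\overline{\mathcal M}\Tr\big(|T-1|^2\phi_j(U)\big)\to0 .
\]
For each $l$, we have $1\le\phi_l(T)+C_l|T-1|^2$. Multiply this by $\phi_j(U)$, take traces and means, and let $j\to\infty$. We get $\mu_U(\{1\})\le\int\phi_l\,\d\mu_T$, which tends to zero as $l\to\infty$.
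\end{proof}

\subsection{The general formula and the proofs of Theorems~\ref{thm1} and~\ref{thm2}}
We use two known results on the Dirichlet problem in a smooth bounded domain. Write
\[
N_1(r)=\frac{\omega_n|\Omega|}{(2\pi)^n}r^n-\frac{\omega_{n-1}|\Gamma|}{4(2\pi)^{n-1}}r^{n-1}+\mathcal E(r).
\]
If the periodic trajectories of the ordinary billiard have measure zero, then $\mathcal E(r)=o(r^{n-1})$ by Ivrii's theorem \cite{Iv}. Without any dynamical condition, the two-term formula for the first Riesz mean, see \cite{FG}, says that $\int_0^r\mathcal E(t)t\,\d t=o(r^{n+1})$. Integration by parts turns this into
\begin{equation}\label{FG}
\int_0^r\mathcal E(t)\,\d t=o(r^n).
\end{equation}

\begin{theorem}\label{thm_gen}
Let $\Omega$ be smooth and star-shaped. Then the limit
\begin{equation}\label{delta}
\delta=\frac1{\pi(2\pi)^{n-1}}\lim_{z\uparrow1}\Im\sum_{k\ge1}\frac{M_k}kz^k
\end{equation}
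exists, and \eqref{mean} holds. If the periodic orbits with non-zero action have measure zero, then \eqref{anom} holds with this $\delta$.
\end{theorem}

\begin{proof}
The function $\arg(1-\zeta)$ is bounded, and by Proposition~\ref{pr_atom} it is continuous $\mu_U$-almost everywhere. Hence
\[
\mathcal M\Tr\arg(1-U)=\int\arg(1-\zeta)\,\d\mu_U=\lim_{z\uparrow1}\int\arg(1-z\zeta)\,\d\mu_U .
\]
Insert $\arg(1-z\zeta)=-\Im\sum_k z^k\zeta^k/k$ and use \eqref{mom}. The terms with $U_0$ sum to $\int_Z\tr\arg(1-zU_0)\,\d\rho$. By dominated convergence, this tends to its value at $z=1$. Therefore the limit \eqref{delta} exists. The same computation applies to $T$.

Now \eqref{sand}, \eqref{index} and \eqref{local} give
\begin{equation}\label{final}
\mathcal M\big((2\pi h)^dn_+(D)\big)=I_0-(2\pi)^d\delta .
\end{equation}
Together with Proposition~\ref{pr_DN} and \eqref{FG}, this proves \eqref{mean}. The values of $r$ which are not regular contribute $o(r^n)$ to the integrals, because they have finite measure and all counting functions are $O(r^n)$.

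If the periodic orbits with non-zero action have measure zero, the means in \eqref{mom} are limits along regular $r$. The same is then true in \eqref{final}. Ivrii's theorem applies as well, since ordinary periodic trajectories have non-zero action. We obtain \eqref{anom} for regular $r$. Any large $r$ lies between two regular values at distance $o(1)$ from it, and $N$ is monotone. So \eqref{anom} holds for all $r$.
\end{proof}

If the periodic orbits with zero action have measure zero, then all $M_k$ vanish and $\delta=0$. Theorem~\ref{thm1} now follows from Proposition~\ref{pr_an}. Theorem~\ref{thm2} follows from Proposition~\ref{pr_zero} and from Proposition~\ref{pr_gen} with $K=\emptyset$.

\section{The correction $\delta$ is not always zero}\label{sec_ex}

To prove Theorem~\ref{thm3}, we build a domain with an open set of periodic orbits of zero action. The starting point is the classical pair of aplanatic points of a refracting sphere. For open sets of periodic orbits under other reflection laws, see \cite{Fi}.

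\subsection{A family of hexagons}
Let $e$ and $B$ be unit vectors making an angle $\vartheta$, with $0<\cos\vartheta<1/\gamma$. Put $A=e/\gamma$ and $C=\gamma e$, and let $B'$ be the reflection of $B$ in the line $\R e$. Then
\begin{equation}\label{apl}
\gamma|B-A|=|B-C|,\qquad\gamma|B'-A|=|B'-C|,
\end{equation}
identically in $e$ and $B$.

At $A$, $B$, $B'$, $C$, place mirrors which are pieces of spheres centered at $0$, with outward normals. Because $\cos\vartheta<1/\gamma$, every edge of the quadrilateral $BAB'C$ leaves both of its mirrors transversally, on the inner side. Give the edges $BA$, $AB'$ the sign $+$, and the edges $B'C$, $CB$ the sign $-$.

The tangential momenta of consecutive edges agree at $A$ and $C$ by symmetry. They agree at $B$ and $B'$ as well, as we see by differentiating \eqref{apl} along the unit sphere. The total action is zero. The endpoints $(B,A)$ of the first chord are local coordinates in the phase space, so we have an open family of closed orbits.

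Since $A$ and $C$ lie on the same ray, we fold the picture. Fix one member of the family, with
\[
e=(1,0),\qquad B=(\cos\vartheta,-\sin\vartheta)\qquad\text{in }\R^2\subset\R^n.
\]
Choose points $G\in BC$ and $G'\in B'C$ close to $B$ and $B'$. Let $H$ be the hyperplane through them orthogonal to $\R^2$. Put flat mirrors in $H$ at $G$ and $G'$, with normals pointing to the side of $C$. Replace $C$ and its mirror by their reflections in $H$, and call the new vertex $C^*$. The family becomes an open family of closed orbits with zero action near the hexagon
\[
B\to A\to B'\to G'\to C^*\to G\to B,\qquad w=(+,+,-,-,-,-).
\]

Let $O$ be the midpoint of $BB'$, and suppose first that $H\perp e$. Then $(X-O)\cdot\nu(X)>0$ at each vertex $X$. The points $A$, $C^*$, $B$, $B'$ are respectively the rightmost, leftmost, lowest and highest vertex. Each of the lines $BG$, $B'G'$ has the other four vertices strictly on one side. So the vertices are in strictly convex position, and $O$ is interior to their planar convex hull. These properties persist for nearby $H$.

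Near each vertex, the mirror is thus a radial graph over a sphere centered at $O$. In a narrow cone about that vertex, the rest of the hexagon lies strictly below this graph. Using a partition of unity, glue these graphs to a large sphere centered at $O$. We get a smooth domain $\Omega_{f_0}$, star-shaped about $O$. Its boundary coincides with the mirrors near the vertices, and the six edges are chords.

\subsection{Excluding other periodic orbits}
For vertices $X\ne Y$, let $\sigma_X(Y)$ be the sine of the angle between the line $XY$ and the normal at $X$. Set $\sigma_X(X)=1$. With $\sigma=\sin\vartheta/|B-C|<1/\gamma$, we have
\[
\sigma_B(A)=\sigma_{C^*}(G)=\sigma,\qquad\sigma_B(G)=\sigma_A(B)=\gamma\sigma,\qquad\sigma_B(B')=\cos\vartheta,
\]
and symmetrically for the primed vertices.

At $A$ we have $|\xi|=m\sigma$, which tends to $\gamma$ as $\cos\vartheta\to1/\gamma$. Choose $\vartheta$ so that $1<m\sigma<\gamma$. This means that there is total internal reflection at $A$. At the other five vertices, $|\xi|<1$. We can also arrange the following.

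\smallskip
$(*)$ \emph{For $X\in\{A,B,B'\}$, the six numbers $\sigma_X(Y)$ are non-zero. No ratio of two of them lies in $\{1,\gamma,1/\gamma\}$, except for the ratio corresponding to the two neighbors of $X$.}
\smallskip

Indeed, for the numbers listed above and $\sigma_X(X)$, this excludes only a discrete set of $\vartheta$. Fix $\vartheta$, and let $G$, $G'$ vary on their segments. The remaining numbers are $\sigma_A(G)$, $\sigma_{B'}(G)$, $\sigma_A(G')$, $\sigma_B(G')$ and $\sigma_X(C^*)$. Their squares are analytic in $(G,G')$.

The first two are non-constant functions of $G$ alone, and the next two of $G'$ alone. The number $\sigma_X(C^*)$ is not constant when either of $G$, $G'$ is fixed, because $C^*$ then moves along a circle. So none of the ratios involving these numbers is constant, and $(*)$ holds for a generic $H$.

\begin{prop}\label{pr_uni}
Let $K$ be the union of six sufficiently small closed caps of the mirrors, centered at the vertices. Every periodic orbit with all vertices in $K$ is a hexagon of the family above, traversed one or more times in one of the two directions, with possible idle steps on the cap at $A$.
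\end{prop}

\begin{proof}
Call a chord short if both of its ends lie on the same cap, and long otherwise. There are no short chords on the flat caps, and no chords between the two flat caps.

A short chord is nearly tangent. It preserves $|\xi|$, which is close to $\gamma$ or to $1$ according to the sign. Consecutive short chords therefore have the same sign and advance along a great circle. They cannot close up in a small cap, so a periodic orbit contains a long chord.

Consider consecutive chords joining the caps at $Y$, $X$ and $Y'$, with indices $c,c'\in\{\gamma,-1\}$. The equality of the tangential momenta gives
\begin{equation}\label{snell}
|c|\,\sigma_X(Y)=|c'|\,\sigma_X(Y'),
\end{equation}
up to an error which tends to zero with the size of the caps. If $Y'=Y\ne X$, it gives $(c+c')\sigma_X(Y)=0$ up to such an error; note that $c+c'\ne0$.

By $(*)$, a long chord with an end on the cap at $A$, $B$ or $B'$ must be close to an edge of the hexagon, and the adjacent chord at that end must be close to the other edge there. Every diagonal except $GG'$ has such an end. So all long chords are close to edges.

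At $G$, $G'$ and $C^*$, the edges are not normal to the mirrors, so the orbit cannot turn back. At $C^*$ it cannot pass to a short chord either, because $\sigma<1/\gamma$. Hence the orbit runs around the hexagon.

Equation \eqref{snell} at $B$, $B'$, $G$ and $G'$ forces the signs to be those of our family. An orbit is determined by one chord and its signs, so it belongs to that family. Finally, idle steps require $|\xi|>1$, which happens on the cap at $A$ only.
\end{proof}

By Proposition~\ref{pr_gen}, we can perturb $f_0$ outside $K$ so that all other periodic orbits have measure zero. If the perturbation is small, the edges of the original hexagon remain chords. Let $\Omega$ be the resulting domain. Its periodic orbits with non-zero action have measure zero. By Theorem~\ref{thm_gen}, \eqref{anom} holds.

\subsection{Computing $\delta$ and the proof of Theorem~\ref{thm3}}
Let $F$ be the set of the points over the cap at $B$ from which a hexagon of our family starts towards $A$, with vertices in $K$ and with edges that are chords of $\Omega$. It contains a neighborhood of the starting point $\rho^0$ of the original hexagon. It shrinks to $\rho^0$ with the caps, and it is open up to a null set.

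The product of the six operators $-V_\pm$ along the hexagon is an FIO associated with the identity, with zero action. It is therefore pseudodifferential. Its principal symbol $\epsilon$ is an eighth root of unity, constant near $\rho^0$.

By Egorov's theorem, $\epsilon$ does not depend on the starting vertex. Since $T_\pm$ are equal to their transposes, it does not depend on the direction either. For $l$ turns, the root of unity in Proposition~\ref{pr_tr} is $\epsilon^l$.

Let $b(\rho)$ be the product of the entries of $S$ at the five vertices other than $A$. These entries are $S_{+-}$ at $B$, $B'$, and $S_{--}$ at $G$, $G'$, $C^*$. The function $b$ is real and continuous, and $0<|b|<1$.

At $A$, we sum over the number $j\ge0$ of idle steps, giving each of them the weight $z$. With $s$ evaluated at that vertex, we get
\[
\tau(z)=s+(1-s^2)\sum_{j\ge1}(-\i z)^j(-s)^{j-1}=\frac{s-\i z}{1-\i sz}.
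\]
We have $|\tau(z)|\le1$ for $|z|\le1$, and $\tau(1)=-\i e^{2\i\arctan s}$.

A closed orbit with $l$ turns and $k$ steps can be started at any of its $k$ steps, and $l$ of them run along the edge $BA$. Cyclic shifts preserve the measure and the amplitude. So the weight $1/k$ in \eqref{delta} becomes $1/l$ if we only count orbits starting with that edge. Including both directions, we obtain
\[
\begin{split}
\sum_{k\ge1}\frac{M_k}kz^k&=2\sum_{l\ge1}\frac1l\int_F\big(\epsilon\,b\,z^6\tau(z)\big)^l\,\d\rho\\
&=-2\int_F\log\big(1-\epsilon\,b\,z^6\tau(z)\big)\,\d\rho .
\end{split}
\]
The rearrangement is legitimate for small $|z|$, and the identity extends to $|z|<1$ by analyticity. Therefore
\[
\delta=-\frac2{\pi(2\pi)^{n-1}}\int_F\arg\big(1-\epsilon\,b\,\tau(1)\big)\,\d\rho .
\]

The number $s$ is a strictly increasing function of $|\xi|=m\sigma\in(1,\gamma)$. When choosing $\vartheta$, we can thus also require that $\tau(1)$ is not an eighth root of unity at $\rho^0$. Then $\epsilon b\tau(1)$ is not real at $\rho^0$. If the caps were taken small enough, the integrand has a fixed strict sign on $F$. Since $F$ has positive measure, $\delta\ne0$. This proves Theorem~\ref{thm3}.

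\end{document}
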